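# Multipoint evaluation at constant degree: hardness for every degree, over fields of constant size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a polynomial in $m$ variables of degree less than $d$ in each, given by its $N=d^m$ coefficients. Over any finite field, $F$ can be evaluated at $N$ arbitrary points in time $N^{1+o(1)}$, provided that $d$ tends to infinity. The case of constant $d$, which includes multilinear polynomials, has remained open. We give a conditional negative answer. (a) A nearly linear algorithm for multilinear polynomials would solve Max-Cut on $n$ vertices in time $2^{n/2+o(n)}$. Williams's algorithm would take time $2^{2n/3}$ even if the matrix multiplication exponent were 2. (b) A nearly linear algorithm for *any one* constant $d\ge2$ would solve Max-Cut in amortized time $2^{n/2+o(n)}$ per graph. (c) With an arbitrarily small loss in the exponent, both statements hold over every sufficiently large *fixed* finite field. The reductions are unconditional. The resulting lower bounds assume the hardness of Max-Cut, in amortized form when $d\ge4$.

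## I. Introduction

In *multivariate multipoint evaluation*, denoted $\mathrm{MME}_d$, the input is the coefficient vector of a polynomial $F\in\mathbb F[X_1,\dots,X_m]$ of degree less than $d$ in each variable, together with $N=d^m$ points of $\mathbb F^m$. The output is the list of values of $F$ at those points. Treating the points one at a time costs about $N^2$ operations. The central question is when *nearly linear* time, $N^{1+o(1)}$, is enough.

**Few variables:** For $m=1$, nearly linear time is classical [1]. Umans [2] achieved it for $m\le d^{o(1)}$ in small characteristic, and Kedlaya and Umans [3] did so over all finite fields. These results underlie their algorithms for modular composition and polynomial factorization.

**Many variables:** Björklund, Kaski and Williams [4] gave evaluation data structures based on Kakeya sets. Bhargava, Ghosh, Kumar and Mohapatra [5] removed the restriction on $m$ for fields of small characteristic and moderate size. Bhargava, Ghosh, Guo, Kumar and Umans [6] removed it for all finite fields. Ghosh, Harsha, Herdade, Kumar and Saptharishi [7] obtained an analogue for approximate evaluation over the reals.

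**Constant degree:** All of these nearly linear bounds need $d\to\infty$. They leave open whether nearly linear time is possible for a fixed $d$, even $d=2$. For fixed $d$, the method of Nüsken and Ziegler [8] takes time $N^{(\omega+1)/2+o(1)}$, where $\omega$ is the matrix multiplication exponent. Rectangular matrix multiplication improves this slightly.

**Lower bounds:** Bringmann et al. [9] proved a conditional quadratic lower bound for multipoint evaluation of *sparse* polynomials, measured in the number of nonzero terms. It gives no superlinear bound in the length of the dense coefficient vector. We know of no earlier result, conditional or otherwise, that excludes time $N^{1+o(1)}$ for $\mathrm{MME}_d$.

**Max-Cut:** Let $\gamma$ be the infimum of all $g$ such that Max-Cut on $n$ vertices can be solved in randomized time $O(2^{gn})$. Williams [10] proved that $\gamma\le\omega/3$, with the same bound for Max-2-SAT. The optimality of his algorithm is used as a hypothesis in fine-grained complexity, for instance in [11] for Max-2-SAT. Since $\omega\ge2$, its optimality for Max-Cut implies $\gamma\ge2/3$.

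We also use an amortized exponent. Let $\bar\gamma$ be the infimum of all $g$ such that, for some constant $b$, any list of $K$ graphs on $n$ vertices can be solved in time $O(K2^{gn}+2^{bn})$. Each answer must be correct with probability at least $2/3$. Clearly $\bar\gamma\le\gamma$.

### A. Our contributions

The first two statements below hold over every sufficiently large fixed finite field.

- **Multilinear polynomials:** If $\gamma>1/2$, then $\mathrm{MME}_2$ has no nearly linear algorithm. If $\gamma\ge2/3$, then it cannot be solved in time $O(N^{4/3-\epsilon})$, and $\mathrm{MME}_3$ cannot be solved in time $O(N^{1.08})$.
- **Every degree:** If $\bar\gamma>1/2$, then no constant $d\ge2$ admits a nearly linear algorithm. The condition $d\to\infty$ in [6] is then necessary. If $\bar\gamma\ge2/3$, then no constant $d$ admits time $O(1.16^mN)$.
- **A tight case:** Any improvement in the exponent of [8] for evaluating a multilinear polynomial at $\sqrt N$ points, over fields of size $\mathrm{poly}(m)$, would give $\gamma<\omega/3$.
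- **Numerical evaluation:** The same lower bounds hold for approximate evaluation over the reals with $\mathrm{poly}(m)$ bits of precision.

| Reference | Regime | Result | Assumption |
|---|---|---|---|
| [3] | $m\le d^{o(1)}$ | time $N^{1+o(1)}$ | none |
| [6], [7] | $d\to\infty$, any $m$ | time $N^{1+o(1)}$ | none |
| [8] | any fixed $d$ | time $N^{(\omega+1)/2+o(1)}$ | none |
| This work | $d=2$ | no time $O(N^{4/3-\epsilon})$ | $\gamma\ge2/3$ |
| This work | $d=3$ | no time $O(N^{1.08})$ | $\gamma\ge2/3$ |
| This work | any fixed $d\ge2$ | no time $O(1.16^mN)$ | $\bar\gamma\ge2/3$ |

We do not prove an unconditional lower bound. Moreover, a lower bound on $\bar\gamma$ is formally a stronger assumption than the same bound on $\gamma$, and it is not an established hypothesis. Remark 2 discusses it.

### B. Borrowed ideas

Williams [10] splits the vertices and lists the assignments of each part. He also turns fast polynomial evaluation into faster exhaustive search in [12]. Section II combines these two ideas.

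In Section III, an infinitesimal parameter separates several independent problems and is then removed by interpolation. This device comes from the work of Bini [13] and Schönhage [14] on matrix multiplication.

Section IV recovers a value of a polynomial from its restriction to a curve, as in [4] and [5]. We apply this block by block and iterate it.

## II. Multilinear polynomials and a single graph

Throughout, $d\ge2$ and the prime power $q$ are constants, and logarithms are to base 2 unless indicated. Algorithms are randomized and may err with probability $1/3$. Our reductions make at most $2^{O(m)}$ calls to an evaluation algorithm. We repeat each call $O(m)$ times and take the majority answer, so that all calls are correct with probability $1-o(1)$.

An algorithm for $\mathrm{MME}_d$ has *overhead* $C\ge1$ if it runs in time $O((Cd)^m)$. A nearly linear algorithm has overhead $C$ for every $C>1$.

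Until Section IV, instances in $m$ variables are over $\mathbb K_m$, the smallest extension of $\mathbb F_q$ with more than $(dm)^2$ elements. This field has at most $q(dm)^2$ elements.

**Theorem 1.** *If $\mathrm{MME}_d$ over $\mathbb K_m$ has an algorithm with overhead $C$, then*
$$\gamma\le\frac{\log(Cd)}{\log(2d)}.$$

### A. High-level intuition

Divide the vertices into a left part and a right part, and fix an assignment to the left part. The edges between the parts then contribute an affine function of the right assignment. Exponentiating this function gives a monomial in the coordinates of a point that depends only on the left assignment. The edges inside the right part contribute a coefficient that depends only on the right assignment. One evaluation therefore sums over all right assignments at once.

### B. Instance design

Let $G$ be a graph with $s$ left vertices and $r$ right vertices. Put $n=s+r$, and let $\mathbb K$ be a finite field with more than $n^2$ elements.

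A cut is a pair $(x,y)\in\{0,1\}^s\times\{0,1\}^r$. An edge from a left vertex $i$ to a right vertex $j$ contributes $x_i+(1-2x_i)y_j$ to its size. Hence
$$\mathrm{cut}(x,y)=\alpha(x)+\beta(y)+\sum_{j=1}^r\lambda_j(x)\,y_j. \tag{1}$$
Here $\alpha(x)=\mathrm{cut}(x,0)$, and $\beta(y)$ counts the cut edges inside the right part. The integer $\lambda_j(x)$ is the sum of $1-2x_i$ over the left neighbours $i$ of $j$.

Choose independent uniform elements $\rho_y\in\mathbb K$, one for each $y$. For nonzero $z\in\mathbb K$, define the multilinear polynomial and the points
$$f_z(w)=\sum_{y\in\{0,1\}^r}\rho_y\,z^{\beta(y)}\prod_{j=1}^rw_j^{y_j},\qquad u_z(x)=\bigl(z^{\lambda_1(x)},\dots,z^{\lambda_r(x)}\bigr).$$

### C. Reconstruction

1. Fix $n^2$ distinct nonzero values of $z$. For each one, evaluate $f_z$ at the $2^s$ points $u_z(x)$.
2. For each $x$, interpolate the polynomial $\Phi_x$ of degree less than $n^2$ that takes the value $z^{\alpha(x)}f_z(u_z(x))$ at each chosen $z$.
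3. Output the largest degree of any $\Phi_x$.

**Lemma 1.** *This procedure outputs the size of a maximum cut with probability at least $1-1/|\mathbb K|$. Apart from the evaluations in Step 1, it takes time $(2^r+2^s)\,\mathrm{poly}(n,\log|\mathbb K|)$.*

*Proof:* See Appendix A.

### D. Proof of Theorem 1

Given a graph on $n$ vertices, take the least $m$ with $m+\lfloor m\log d\rfloor\ge n$. Then $m=n/\log(2d)+O(1)$. Add isolated vertices so that there are $r=m$ right vertices and $s=\lfloor m\log d\rfloor$ left vertices. Since $r+s\le dm$, the field $\mathbb K_m$ is large enough for Lemma 1.

Each $f_z$ has degree less than $d$ in each variable and is evaluated at $2^s\le d^m$ points. Step 1 therefore consists of polynomially many instances of $\mathrm{MME}_d$. The total time is $(Cd)^m\,\mathrm{poly}(m)$, which gives the bound. ∎

**Remark 1 (a tight case).** Let $d=2$, let $m$ be even, and arrange the coefficients of $F$ as a $\sqrt N\times\sqrt N$ matrix $A$. Then $F(u)=p(u)^{\mathsf T}Ap'(u)$, where $p$ and $p'$ list the monomials in the two halves of the variables. Thus one matrix product evaluates $F$ at $\sqrt N$ points, in time $N^{\omega/2+o(1)}$ [8].

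Conversely, an algorithm for this task with time $O(N^\mu)$ gives $\gamma\le2\mu/3$, by Lemma 1 with $r=m$ and $s=m/2$. So $\mu<\omega/2$ implies $\gamma<\omega/3$.

## III. Every degree, with many graphs

Theorem 1 weakens as $d$ grows, because a multilinear polynomial uses only $2^m$ of the $d^m$ available coefficients. For $d\ge4$ it no longer yields $\gamma<2/3$. We now use the whole space, up to a polynomial factor. Put $h=\lfloor d/2\rfloor$.

**Theorem 2.** *If $\mathrm{MME}_d$ over $\mathbb K_m$ has an algorithm with overhead $C$, then*
$$\bar\gamma\le\frac12+\frac{d}{4h}\log C\le\frac12+\frac34\log C.$$

### A. Key ideas

*1) One variable carries both an address and an argument.* A univariate polynomial of degree less than $d$ can have arbitrary values and slopes at $h$ nodes. It therefore stores $h$ unrelated affine functions. In the evaluation point $a+tw$, the node $a$ selects a function and $w$ is its argument. Taking tensor products stores many unrelated multilinear polynomials in one polynomial.

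*2) The interference vanishes at $t=0$.* We scale the slopes by $1/t$. After this scaling, every unwanted term still carries a positive power of $t$, so interpolation in $t$ removes it.

*3) Odd $d$ needs one more node.* Leaving one dimension unused in each variable would lose an exponential factor. We add a node at which only the value is prescribed.

### B. Instance design

Let $m=d\ell$ and $r=2h\ell$ for a positive integer $\ell$. Let $I=\{1,\dots,h\}$ if $d$ is even, and $I=\{0,1,\dots,h\}$ if $d$ is odd. Choose distinct nodes $a_i\in\mathbb K_m$ for $i\in I$.

A polynomial of degree less than $d$ is uniquely specified by arbitrary values at all the nodes and arbitrary derivatives at $a_1,\dots,a_h$. This holds in every characteristic, by the Chinese remainder theorem. Let $P_i$ for $i\in I$, and $Q_i$ for $1\le i\le h$, be the corresponding basis. Thus
$$P_i(a_k)=\delta_{ik},\quad Q_i(a_k)=0\quad(k\in I),$$
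$$P_i'(a_k)=0,\quad Q_i'(a_k)=\delta_{ik}\quad(1\le k\le h).$$

An *address* is a word $\sigma\in I^m$ with exactly $r$ nonzero letters. Write $J(\sigma)$ for the set of their positions. The number of addresses is $K=\binom mr h^r$, and
$$\frac{d^m}{m+1}\le K2^r\le d^m. \tag{2}$$
For even $d$ we have $r=m$ and $K2^r=d^m$. For odd $d$, the number $\binom mr(2h)^r$ is the largest of the $m+1$ terms in the binomial expansion of $(2h+1)^m$, because $r=2hm/d$.

Suppose that each address $\sigma$ is assigned a multilinear polynomial in $r$ variables,
$$f_\sigma(w)=\sum_{S\subseteq J(\sigma)}c_{\sigma,S}\prod_{j\in S}w_j.$$
We combine these into
$$F_t(X)=\sum_\sigma\ \sum_{S\subseteq J(\sigma)}c_{\sigma,S}\,t^{-|S|}\prod_{j\in S}Q_{\sigma_j}(X_j)\prod_{j\notin S}P_{\sigma_j}(X_j). \tag{3}$$
For each nonzero $t$, this polynomial has degree less than $d$ in each variable.

For an address $\tau$, write $a_\tau=(a_{\tau_1},\dots,a_{\tau_m})$. Regard an argument $w$ of $f_\tau$ as a vector in $\mathbb K_m^m$ that is zero outside $J(\tau)$.

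**Lemma 2.** *The expression $F_t(a_\tau+tw)$ is a polynomial in $t$ of degree less than $dm$. Its constant term is $f_\tau(w)$.*

*Proof:* See Appendix B.

*Example.* Consider one variable with $d=4$, and take the nodes $a_1=0$ and $a_2=1$. Then
$$P_1=(1-X)^2(1+2X),\quad P_2=X^2(3-2X),\quad Q_1=X(1-X)^2,\quad Q_2=X^2(X-1).$$
The two functions $b_1+c_1w$ and $b_2+c_2w$ are stored in
$$F_t=b_1P_1+b_2P_2+t^{-1}(c_1Q_1+c_2Q_2).$$
Near the first node,
$$F_t(tw)=b_1+c_1w-t(2c_1+c_2)w^2+O(t^2).$$
The second function affects only the positive powers of $t$. □

### C. Reconstruction

Suppose that each $f_\tau$ comes with its own list of $2^r$ points.

1. Fix $dm$ distinct nonzero values of $t$ in $\mathbb K_m$.
2. For each $t$, compute the coefficients of $F_t$. Formula (3) gives them in the tensor power of the basis $\{P_i,Q_i\}$. Changing basis one variable at a time takes $O(md^{m+1})$ field operations.
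3. For each $t$, evaluate $F_t$ at all the points $a_\tau+tw$. By (2) there are at most $d^m$ of them, so this is one instance of $\mathrm{MME}_d$.
4. For each pair $(\tau,w)$, interpolate in $t$ and output the constant term.

By Lemma 2, this solves all $K$ multilinear instances. By (2), the time is
$$(Cd)^m\,\mathrm{poly}(m)\le K\,2^rC^m\,\mathrm{poly}(m). \tag{4}$$

### D. Proof of Theorem 2

Given a list of graphs on $n$ vertices, put $\ell=\lceil n/(4h)\rceil$. Add isolated vertices so that each graph has $r$ left and $r$ right vertices. Since $2r\le dm$, Lemma 1 applies over $\mathbb K_m$. It turns each graph into $(2r)^2$ multilinear instances, each with $r$ variables and $2^r$ points.

Divide the list into batches of $K$ graphs, padding the last batch. Give each graph in a batch its own address. Run the procedure above once for each of the $(2r)^2$ values of $z$.

By (4), the cost per graph is $2^rC^m\,\mathrm{poly}(m)$. The padding adds $2^{O(n)}$ in total. Since $r=n/2+O(1)$ and $m=dn/(4h)+O(1)$, the first inequality follows. The second follows from $d\le3h$. ∎

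### E. Remarks

**Remark 2 (the amortized assumption).** We know of no way to lower the exponent of Max-Cut by processing $2^{O(n)}$ unrelated graphs together. The obvious attempt is to batch the matrix products in Williams's algorithm. For bilinear algorithms, Schönhage's asymptotic sum inequality [14] shows that independent square matrix products cannot have an amortized exponent below $\omega$. This is evidence only. Excluding nearly linear evaluation needs just $\bar\gamma>1/2$.

**Remark 3 (rational and numerical evaluation).** Both reductions work over $\mathbb Q$. Take every $\rho_y=1$, so that no coefficient of $\Phi_x$ can cancel. Take the nodes and the values of $z$ and $t$ to be positive integers of size $\mathrm{poly}(m)$.

In each instance, all coefficients, coordinates and values are then $\mathrm{poly}(m)$-bit rationals with a known common denominator of $\mathrm{poly}(m)$ bits. Rescaling the variables and the polynomial by powers of two puts the coefficients and coordinates in $[-1,1]$. Approximations to $\mathrm{poly}(m)$ bits determine the exact values. Hence Theorems 1 and 2 also hold for any algorithm that returns $p$ bits of each value in time $(Cd)^m\,\mathrm{poly}(m,p)$.

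## IV. Fields of constant size

The interpolation steps above need fields that grow with $m$. Some condition on the field is unavoidable: if $q\le d$, one can tabulate $F$ on all of $\mathbb F_q^m$ in nearly linear time, one variable at a time. We now show that a large constant $q$ suffices.

**Theorem 3.** *For every $d\ge2$ and $\epsilon>0$ there is a $q_0$ such that the following holds for every prime power $q\ge q_0$. If $\mathrm{MME}_d$ over $\mathbb F_q$ has an algorithm with overhead $C$, then $\mathrm{MME}_d$ over $\mathbb K_m$ has an algorithm with overhead $2^\epsilon C$.*

### A. Instance design

A point over $\mathbb F_{q^e}$ lies on a curve of degree less than $e$ defined over $\mathbb F_q$. Interpolating along one such curve requires a number of nodes that grows with $m$. We instead give each block of variables its own curve parameter. This needs few nodes, at the price of a small exponential number of evaluations.

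**Lemma 3.** *Fix an integer $B\ge\max(d,8)$ and a prime power $q\ge B^4$, and put $\eta=(2\log B+6)/B$. There are an extension $\mathbb E$ of $\mathbb K_m$ with $|\mathbb E|=2^{o(m)}$ and an integer $T\le2^{\eta m+o(m)}$ with the following property.*

*Given $u\in\mathbb K_m^m$, one can compute points $u^{(1)},\dots,u^{(T)}\in\mathbb F_q^m$ and weights $\kappa_1,\dots,\kappa_T\in\mathbb E$, in time $T\,2^{o(m)}$, such that*
$$F(u)=\sum_{i=1}^T\kappa_i\,F(u^{(i)}) \tag{5}$$
*for every polynomial $F$ over $\mathbb E$ of degree less than $d$ in each variable.*

*Proof:* See Appendix C.

### B. Reconstruction and proof of Theorem 3

Choose $B\ge\max(d,8)$ with $\eta<\epsilon$, and put $q_0=B^4$. Let $e=[\mathbb K_m:\mathbb F_q]=O(\log m)$.

Expand the input polynomial in a basis of $\mathbb K_m$ over $\mathbb F_q$. This writes it as a linear combination of $e$ polynomials over $\mathbb F_q$. Apply Lemma 3 to each of the $d^m$ input points. Evaluate the $e$ polynomials at the resulting $Td^m$ points, using $eT$ instances of $\mathrm{MME}_d$ over $\mathbb F_q$. Finally, recombine the values using the basis expansion and (5).

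The time is $(Cd)^m2^{\eta m+o(m)}=O((2^\epsilon Cd)^m)$. ∎

### C. The lower bounds

Combining the three theorems gives the following.

**Corollary 1.** *For every $d\ge2$ and $\epsilon>0$, and every sufficiently large prime power $q$, the overhead $C$ of any algorithm for $\mathrm{MME}_d$ over $\mathbb F_q$ satisfies*
$$C\ \ge\ 2^{-\epsilon}\max\left\{\frac{(2d)^\gamma}{d},\ \ 2^{(2\bar\gamma-1)\cdot2\lfloor d/2\rfloor/d}\right\}.$$

For $d=2$, the first term exceeds 1 whenever $\gamma>1/2$. For every $d$, the second term exceeds 1 whenever $\bar\gamma>1/2$.

If $\gamma\ge2/3$, the first term gives the exponent $4/3$ for $d=2$ and the exponent $\frac23\log_36>1.08$ for $d=3$. If $\bar\gamma\ge2/3$, the second term is at least $2^{2/9}>1.16$. Taking $\epsilon$ small proves the bounds listed in Section I-A.

## V. Conclusion

Unless Max-Cut has amortized exponent at most $1/2$, nearly linear multipoint evaluation is possible only when the individual degree tends to infinity. For multilinear polynomials, the same conclusion follows from an assumption about single graphs.

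Three questions remain open:

- Can amortization be removed for every $d$?
- What happens over the small fields with $d<q<q_0$?
- What is the exact exponent for $d=2$? If $\omega=2$ and $\gamma=2/3$, it lies between $4/3-\epsilon$ and $3/2$ over all large enough finite fields.

## Appendix

### A. Proof of Lemma 1

By (1), for every nonzero $z$,
$$z^{\alpha(x)}f_z(u_z(x))=\sum_y\rho_y\,z^{\mathrm{cut}(x,y)}.$$
The right side is a polynomial in $z$ of degree at most $\binom n2<n^2$, so it equals $\Phi_x$. In particular, no $\Phi_x$ has degree above the maximum cut size $M$.

Let $x^*$ be the left part of a maximum cut. The coefficient of $z^M$ in $\Phi_{x^*}$ is a nonempty sum of independent uniform elements of $\mathbb K$. It is therefore uniform, and it vanishes with probability $1/|\mathbb K|$.

Each coefficient, each point and each interpolation takes time $\mathrm{poly}(n,\log|\mathbb K|)$ to compute. There are $n^22^r$ coefficients, $n^22^s$ points and $2^s$ interpolations. ∎

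### B. Proof of Lemma 2

Treat $t$ as an indeterminate. In (3), attach one factor $t^{-1}$ to each $Q_{\sigma_j}$. Fix a position $j$ and write $k=\tau_j$.

If $k\ge1$, Taylor expansion at $a_k$ shows that both expressions below are polynomials in $t$ of degree at most $d-1$, with
$$P_i(a_k+tw_j)\equiv\delta_{ik},\qquad t^{-1}Q_i(a_k+tw_j)\equiv\delta_{ik}\,w_j\pmod t.$$
If $k=0$, then $w_j=0$. The two expressions equal $\delta_{i0}$ and $0$, so the same statements hold.

Each summand of $F_t(a_\tau+tw)$ is a constant times a product of $m$ such polynomials. Its degree is therefore at most $(d-1)m<dm$. Its constant term is zero unless $\sigma_j=\tau_j$ for every $j$. When $\sigma=\tau$, its constant term is $c_{\tau,S}\prod_{j\in S}w_j$. Summing over $S$ gives $f_\tau(w)$. ∎

### C. Proof of Lemma 3

*One step.* We work in an algebraic closure of $\mathbb F_q$. Let $u\in\mathbb F_{q^e}^m$ with $e\ge2$. Put
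$$R=dBe^2,\qquad e'=\lceil\log_qR\rceil.$$
Choose $\theta$ with $\mathbb F_q(\theta)=\mathbb F_{q^e}$. Write $u_j=g_j(\theta)$, where $g_j\in\mathbb F_q[Z]$ has degree less than $e$.

Divide the variables into $p=\lceil m/(Be)\rceil$ blocks of size at most $Be$, and let $b(j)$ be the block containing $j$. If $F$ has degree less than $d$ in each variable, then
$$F\bigl(g_1(Z_{b(1)}),\dots,g_m(Z_{b(m)})\bigr)$$
has degree at most $Be(d-1)(e-1)<R$ in each of $Z_1,\dots,Z_p$.

Choose $V\subseteq\mathbb F_{q^{e'}}$ with $|V|=R$, and let $L_v$ for $v\in V$ be its Lagrange basis polynomials. Interpolating in each $Z_k$ gives
$$F(u)=\sum_{v\in V^p}\Bigl(\prod_{k=1}^pL_{v_k}(\theta)\Bigr)\,F\bigl(g_1(v_{b(1)}),\dots,g_m(v_{b(m)})\bigr). \tag{6}$$
The points on the right lie in $\mathbb F_{q^{e'}}^m$. Neither they nor the weights depend on $F$. The number of terms is
$$R^p\le R\cdot2^{m\log R/(Be)}.$$

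*The extension degree at least halves.* Note that $R\le B^2e^2$. If $e\le B$, then $R\le B^4\le q$, so $e'=1$. If $e>B$, then $R\le e^4$ and $e\ge9$, so
$$e'\le1+\log_Be\le1+\log_8e\le e/2.$$
In both cases $e'\le e/2$.

*Iteration.* Start with $e_0=[\mathbb K_m:\mathbb F_q]=O(\log m)$. If $e_0=1$ there is nothing to prove. Otherwise apply (6) repeatedly to every point obtained. This gives degrees $e_0>e_1>\dots>e_s=1$ with $s\le\log e_0$, and an identity of the form (5).

Since $e_{s-j}\ge2^j$, and $(\log x)/x$ is less than 1 and decreases for $x\ge4$,
$$\sum_{i<s}\frac1{e_i}\le1,\qquad\sum_{i<s}\frac{\log e_i}{e_i}\le1+\sum_{j\ge2}\frac j{2^j}<3.$$
The total number $T$ of terms therefore satisfies
$$\log T\le\sum_{i<s}\log(B^2e_i^2)+m\sum_{i<s}\frac{2\log B+2\log e_i}{Be_i}\le o(m)+\eta m.$$

*Computation.* All the fields used are contained in $\mathbb E=\mathbb F_{q^A}$, where
$$A=\prod_{i<s}e_i\le e_0^{\log e_0}=2^{O((\log\log m)^2)}=o(m).$$
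Since $q$ is constant, $|\mathbb E|=2^{o(m)}$. Exhaustive search constructs $\mathbb E$, its subfields, their generators and the embedding of $\mathbb K_m$ in time $2^{o(m)}$. After that, each point and weight takes time $\mathrm{poly}(m)$ to compute. ∎
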